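\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the $L^p$ Error Estimates for Sobolev Splines and Wendland Functions on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rates for $L^p$ approximation by scattered translates of a radial basis function (RBF) are usually obtained from local polynomial reproductions. We show that it is enough to move each translate to one nearby center. Apart from a small remainder, the resulting error has the same form as the target and at most half its size, so it can be absorbed. This gives a short proof of J.~P.~Ward's estimates for the Sobolev splines and the Wendland functions. For the latter, the proof uses only compact support and the size of the Fourier transform, and it works in every dimension. Combined with Plancherel's theorem, it also proves the conjecture at the end of Ward's paper.
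\end{abstract}

\section{Introduction}

In RBF approximation, a function on $\R^d$ is approximated from the span $S_X(\Phi)$ of the translates of a kernel $\Phi$ by a scattered set of centers $X$. A basic question is how the $L^p$ error depends on the fill distance $h$ of $X$. DeVore and Ron \cite{DR} answered it for Green's functions such as the surface splines. Ward \cite{W} extended their scheme to kernels from which a Green's function can be recovered by convolution. His main result is that, for quasi-uniform $X$ and $1\le p<\infty$,
\begin{equation}\label{eq:goal}
 \E(f,S_X(\Phi))_p\le Ch^\kappa\norm{f}_{L^{s,p}}
\end{equation}
in each of the following cases \cite[Theorems 3.1, 3.3, 3.5]{W}.
\begin{itemize}
\item[(A)] $\Phi$ is the Sobolev spline $G_s$, where $s\ge d+1$ is an even integer. Here $\kappa=s$ for odd $d$, and $\kappa=s-1$ for even $d$.
\item[(B)] $\Phi$ is the Wendland function $\Phi_{d,k}$, with $d$ odd and $k\ge1$. Here $s=2d+2k+2$ and $\kappa=2k$.
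\item[(C)] $\Phi=\Phi_{1,k}$ with $k\ge1$. Here $s=2k+2$ and $\kappa=2k$.
\end{itemize}
He conjectured that (C) extends to every dimension, with $s=d+2k+1$ and $\kappa=2k$ \cite[Conjecture 3.6]{W}.

Ward's proofs require stable local polynomial reproductions and pointwise bounds for the derivatives of $G_s$. For (B) and (C), he also computes $\hat\Phi_{d,k}$ explicitly, and then uses Bessel function identities or an inversion theorem in the algebra of measures. Ward and Unser \cite{WU} later treated Sobolev splines of non-integer order and the case $p=\infty$. The more recent estimates in \cite{HR1,HRW} still rest on polynomial reproduction. The obstacles caused by the limited smoothness of $\Phi_{d,k}$ on the boundary of its support are discussed in \cite{HR1,HR2}.

We will prove (A), (B) and (C) without any of the tools just listed, and without a separation condition on $X$. Section 2 gives a general bound whose proof uses only the mean value theorem and Young's inequality. Sections 3.1 and 3.2 apply it to the two classes of kernels, which completes the proof. Section 3.3 is an addition that proves the conjecture, with the better exponent $\kappa=2k+1$. We know of no earlier proof of the conjecture for general $p$.

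Several ingredients have precedents. Discretizing a convolution, bounding the error by an oscillation, and iterating is the method of Feichtinger and Gr\"ochenig \cite{FG} for band-limited functions. Splitting a kernel into low and high frequencies was used on the sphere, together with exact quadrature rules, by Mhaskar, Narcowich, Prestin and Ward \cite{MNPW}. The comparison of $\Phi_{d,k}$ with a Sobolev spline comes from \cite{W}, and smoothing the target first is a standard step, used for example in \cite{WU}. Our contribution is to combine these ideas so that no exact reproduction formula has to be constructed.

\subsection{Notation and Definitions}

Kernels and target functions are real valued. We write $\br{x}=(1+\abs{x}^2)^{1/2}$ and
\[
 \hat F(\omega)=\int_{\R^d}F(x)e^{-ix\cdot\omega}\,dx.
\]
This differs from the normalization in \cite{W} by a constant factor, which does not affect \eqref{eq:goal}. Throughout, $1\le p\le\infty$. For $p=\infty$, the symbol $L^p$ means the space of continuous functions vanishing at infinity. Thus the space $C_c$ of compactly supported continuous functions is always dense in $L^p$.

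The set $X\subset\R^d$ is any set whose fill distance
\[
 h=\sup_{x\in\R^d}\inf_{\xi\in X}\abs{x-\xi}
\]
is positive and finite. The space $S_X(\Phi)$ consists of the integrable finite linear combinations of the functions $\Phi(\cdot-\xi)$, $\xi\in X$, and
\[
 \E(f,S_X(\Phi))_p=\inf_{S\in S_X(\Phi)}\norm{f-S}_p .
\]
As a function of $f$, this is a seminorm that vanishes on $S_X(\Phi)$ and is at most $\norm{f}_p$.

For a continuous function $F$ and $\delta>0$, put
\[
 [F]_\delta=\int_{\R^d}\sup_{\abs{y}\le\delta}\abs{F(x+y)}\,dx .
\]
Suppose $a$ is smooth and its derivatives of order at most $d+1$ are integrable. Its inverse Fourier transform $F$ is continuous and satisfies $\abs{x^\alpha F(x)}\le\norm{D^\alpha a}_1$ for $\abs{\alpha}\le d+1$. Hence $F(x)=O(\br{x}^{-d-1})$, $\hat F=a$, and
\begin{equation}\label{eq:fourier}
 \norm{F}_1\le[F]_1\le C\sum_{\abs{\alpha}\le d+1}\|D^\alpha\hat F\|_1 .
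\end{equation}
Constants $C$ may depend on $d$, the kernel, and the orders of smoothness involved. They do not depend on $X$, $\delta$, $p$ or the target function.

\subsection{Radial Basis Functions}

For $s>d$, the Sobolev spline $G_s$ is defined by $\hat G_s(\omega)=\br{\omega}^{-s}$. By the preceding paragraph it is bounded, continuous and integrable. The Bessel potential space $L^{s,p}$ consists of the functions $f=G_s*g$ with $g\in L^p$, and $\norm{f}_{L^{s,p}}=\norm{g}_p$.

Since $\norm{f}_p\le\norm{G_s}_1\norm{g}_p$, estimate \eqref{eq:goal} always holds with $\kappa=0$. It therefore needs proof only for small $h$, and if it holds for one exponent, it holds for all smaller non-negative exponents.

For integers $d,k\ge1$, the Wendland function $\Phi_{d,k}$ is the piecewise polynomial radial function of class $C^{2k}$ constructed in \cite[Chapter 9]{Wen}. We use two facts about it. It is continuous with compact support, and there are constants $c_1,c_2>0$ such that
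\begin{equation}\label{eq:wend}
 c_1\br{\omega}^{-\tau}\le\hat\Phi_{d,k}(\omega)\le c_2\br{\omega}^{-\tau}\quad(\omega\in\R^d),
 \qquad \tau:=d+2k+1 .
\end{equation}
This is the textbook estimate \cite[Theorem 10.35]{Wen}, which is also quoted in \cite{W}. It is the only result from RBF theory that we assume.

\section{General Error Estimates}

A convolution $\Phi*v$ is a superposition of translates $\Phi(\cdot-t)$. Replacing each $t$ by a nearby center gives an approximant that is in general only of first order. The following proof shows that most of its error is again a convolution with $\Phi$. We write $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$.

\begin{theorem}\label{th:gen}
Let $\Phi$ be bounded, continuous and integrable, and let $\psi\in C_c^\infty(\R^d)$. Put
\begin{equation}\label{eq:delta}
 \delta=h\max\{2,\,4[\nabla\psi]_1\},\qquad R=\Phi-\Phi*\psi_\delta .
\end{equation}
Then for every $v\in L^p$,
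\[
 \E(\Phi*v,S_X(\Phi))_p\le4[R]_\delta\norm{v}_p .
\]
\end{theorem}

\begin{proof}
Let $M$ be the least constant such that $\E(\Phi*v,S_X(\Phi))_p\le M\norm{v}_p$ for all $v\in L^p$. It is finite, since $M\le\norm{\Phi}_1$.

Partition $\R^d$ by a grid of cubes of diameter $h$. On each cube, let $\xi(t)$ be a fixed point of $X$ within $3h/2$ of the midpoint, so that $\abs{t-\xi(t)}\le2h\le\delta$. Given $v\in C_c$ and a bounded continuous function $F$, define
\[
 E_F(x)=\int_{\R^d}v(t)\bigl(F(x-t)-F(x-\xi(t))\bigr)\,dt .
\]
The support of $v$ meets finitely many cubes, so $\Phi*v-E_\Phi\in S_X(\Phi)$. Since $\Phi=R+\Phi*\psi_\delta$, Fubini's theorem gives
\[
 E_\Phi=E_R+\Phi*E_{\psi_\delta}.
\]
We have
\begin{align*}
 \abs{R(x-t)-R(x-\xi(t))}&\le2\sup_{\abs{y}\le\delta}\abs{R(x-t+y)},\\
 \abs{\psi_\delta(x-t)-\psi_\delta(x-\xi(t))}&\le2h\sup_{\abs{y}\le\delta}\abs{\nabla\psi_\delta(x-t+y)} .
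\end{align*}
As $[\nabla\psi_\delta]_\delta=\delta^{-1}[\nabla\psi]_1\le1/(4h)$, Young's inequality yields
\[
 \norm{E_R}_p\le2[R]_\delta\norm{v}_p,\qquad \norm{E_{\psi_\delta}}_p\le\tfrac12\norm{v}_p .
\]
Consequently
\[
 \E(\Phi*v,S_X(\Phi))_p\le\norm{E_R}_p+M\norm{E_{\psi_\delta}}_p\le\bigl(2[R]_\delta+\tfrac12M\bigr)\norm{v}_p .
\]
The first and last expressions are continuous in $v\in L^p$, and $C_c$ is dense. Hence $M\le2[R]_\delta+M/2$, that is, $M\le4[R]_\delta$.
\end{proof}

The estimate passes at once to targets generated by a second kernel.

\begin{corollary}\label{cor:pert}
In the setting of Theorem \ref{th:gen}, let $G=\Phi*\mu+\nu$ with $\mu,\nu\in L^1$. Then for every $g\in L^p$,
\[
 \E(G*g,S_X(\Phi))_p\le\bigl(4[R]_\delta\norm{\mu}_1+\norm{\nu}_1\bigr)\norm{g}_p .
\]
\end{corollary}

\begin{proof}
Write $G*g=\Phi*(\mu*g)+\nu*g$. Apply the theorem to the first term and approximate the second by zero.
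\end{proof}

Corollary \ref{cor:pert} takes the place of Ward's conditional estimate \cite[Theorem 2.1]{W}. That result assumes that a high order approximation to each translate of $\Phi$ has already been built. We will not use it, but include it for comparison. Its short proof is Ward's; the work in \cite{W} lies in verifying the hypotheses.

\begin{proposition}[Ward]
Let $X$ be quasi-uniform and $\Phi\in L^1_{\rm loc}$. Suppose $G=\Phi*\mu_n+\nu_n\in L^1_{\rm loc}$, where $\mu_n,\nu_n$ are finite measures, each $\mu_n$ has compact support, $\norm{\mu_n}\le C$ and $\norm{\nu_n}\to0$. Suppose also that a kernel
\[
 K(x,t)=\sum_{\xi\in X,\ \abs{\xi-t}\le Ch}A(t,\xi)\Phi(x-\xi),\qquad A(\cdot,\xi)\in L^1,
\]
satisfies $\abs{\Phi(x-t)-K(x,t)}\le Ch^{\kappa-d}(1+\abs{x-t}/h)^{-l}$ for some $l>d$. If $f,g\in C_c$ and $f=G*g$, then $\E(f,S_X(\Phi))_p\le Ch^\kappa\norm{g}_p$.
\end{proposition}

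\begin{proof}
The function $S_n=\int(\mu_n*g)(t)K(\cdot,t)\,dt$ is a finite combination of translates. Since $f=\Phi*(\mu_n*g)+\nu_n*g$, Young's inequality gives $\norm{f-S_n}_p\le(Ch^\kappa\norm{\mu_n}+\norm{\nu_n})\norm{g}_p$. The case $p=1$ shows that $S_n$ is integrable. Now let $n\to\infty$.
\end{proof}

\section{Special Cases}

It remains to choose $\psi$ so that $R$ is small. Fix the smoothness order $s>d$ of the targets and an integer $N\ge s+d+1$. Take a real $\eta\in C_c^\infty$ with integral $1$, and define $\psi$ by
\[
 1-\hat\psi=(1-\hat\eta)^N .
\]
Then $\psi$ is a linear combination of positive convolution powers of $\eta$, so $\psi\in C_c^\infty$. The function $1-\hat\psi$ has bounded derivatives and vanishes to order $N$ at the origin. Thus
\begin{equation}\label{eq:psi}
 |D^\alpha(1-\hat\psi)(\omega)|\le C\min\{1,\abs{\omega}\}^{N-\abs{\alpha}},\qquad\abs{\alpha}\le N .
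\end{equation}
From now on, $\delta$ is the constant multiple of $h$ given by \eqref{eq:delta}.

\subsection{Sobolev Splines}

For these kernels, the remainder is estimated by a change of scale.

\begin{lemma}\label{le:sob}
The function $R_s=G_s-G_s*\psi_\delta$ satisfies $\norm{R_s}_1\le[R_s]_\delta\le C\delta^s$.
\end{lemma}

\begin{proof}
We have $R_s(x)=\delta^{s-d}F(x/\delta)$, where
\[
 \hat F(\omega)=(1-\hat\psi(\omega))\,(\delta^2+\abs{\omega}^2)^{-s/2}.
\]
The second factor is smooth and homogeneous of degree $-s$ in $(\delta,\omega)\in\R^{d+1}\setminus\{0\}$. Its derivatives of order $j$ are therefore bounded by $C\abs{\omega}^{-s-j}$, uniformly in $\delta$. Let $\abs{\alpha}\le d+1$. By \eqref{eq:psi} and Leibniz's rule, $|D^\alpha\hat F(\omega)|$ is at most $C\abs{\omega}^{N-s-\abs{\alpha}}\le C$ for $\abs{\omega}\le1$, and at most $C\abs{\omega}^{-s}$ for $\abs{\omega}\ge1$. Since $s>d$, \eqref{eq:fourier} gives $[F]_1\le C$. Finally, $[R_s]_\delta=\delta^s[F]_1$.
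\end{proof}

Inserting this bound in Theorem \ref{th:gen}, with $\Phi=G_s$, proves the following result. It contains (A), with no loss in even dimensions; compare \cite{WU}.

\begin{theorem}
For every real $s>d$ and every $f\in L^{s,p}$,
\[
 \E(f,S_X(G_s))_p\le Ch^s\norm{f}_{L^{s,p}} .
\]
\end{theorem}

\subsection{Wendland Functions}

Let $\Phi=\Phi_{d,k}$ and $s\ge\tau$. As noted in Section 1.2, we may assume $\delta\le1$. No formula for $\hat\Phi$ is needed, because compact support makes the derivatives of $\hat\Phi$ obey the same upper bound as $\hat\Phi$ itself. The argument is the classical one for Bernstein's inequality.

\begin{lemma}\label{le:inv}
For every multi-index $\alpha$, we have $|D^\alpha(1/\hat\Phi)(\omega)|\le C\br{\omega}^{\tau}$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty$ equal to $1$ on the support of $\Phi$. Then $\Phi=\chi\Phi$, so $D^\beta\hat\Phi=(2\pi)^{-d}(D^\beta\hat\chi)*\hat\Phi$. From \eqref{eq:wend} and $\br{\omega}\le2\br{\omega-u}\br{u}$ we get
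\[
 |D^\beta\hat\Phi(\omega)|\le C\br{\omega}^{-\tau}\int_{\R^d}|D^\beta\hat\chi(u)|\br{u}^\tau\,du\le C\hat\Phi(\omega).
\]
By the chain and product rules, $D^\alpha(1/\hat\Phi)$ is $1/\hat\Phi$ times a polynomial in the bounded functions $D^\beta\hat\Phi/\hat\Phi$. The lower bound in \eqref{eq:wend} finishes the proof.
\end{proof}

Define $\mu$ by
\[
 \hat\mu(\omega)=\hat\psi(\delta\omega)\,\br{\omega}^{-s}/\hat\Phi(\omega).
\]
Since $\hat\psi$ is a Schwartz function and $\delta\le1$, Lemma \ref{le:inv} and Leibniz's rule give
\begin{equation}\label{eq:w}
 \abs{D^\alpha\hat\mu(\omega)}\le Cw(\omega),\qquad w(\omega):=\br{\omega}^{\tau-s}\br{\delta\omega}^{-d-1}.
\end{equation}
Thus $\norm{\mu}_1\le C\norm{w}_1<\infty$ by \eqref{eq:fourier}. The function $\mu$ is real because $\hat\mu(-\omega)=\overline{\hat\mu(\omega)}$. By construction $G_s=\Phi*\mu+R_s$, so Corollary \ref{cor:pert} and Lemma \ref{le:sob} yield
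\begin{equation}\label{eq:main}
 \E(f,S_X(\Phi))_p\le C\bigl([R]_\delta\norm{\mu}_1+\delta^s\bigr)\norm{f}_{L^{s,p}} .
\end{equation}

The remainder $R=\Phi-\Phi*\psi_\delta$ is supported in a ball independent of $\delta\le1$. By \eqref{eq:wend} and \eqref{eq:psi},
\begin{equation}\label{eq:R}
 |\hat R(\omega)|\le C\min\{1,\delta\abs{\omega}\}^{\tau}\abs{\omega}^{-\tau}\le C\delta^\tau\br{\delta\omega}^{-\tau}.
\end{equation}
Hence
\[
 [R]_\delta\le C\norm{R}_\infty\le C\|\hat R\|_1\le C\delta^{\tau-d}=C\delta^{2k+1}.
\]
If $s=2d+2k+2=\tau+d+1$, then $\norm{w}_1\le C$. If $d=1$ and $s=\tau=2k+2$, then $\norm{w}_1=C\delta^{-1}$. Substituting these bounds in \eqref{eq:main} proves the next theorem, which contains (B) and (C).

\begin{theorem}\label{th:wend}
For all integers $d,k\ge1$ and every $f\in L^{2d+2k+2,p}$,
\[
 \E(f,S_X(\Phi_{d,k}))_p\le Ch^{2k+1}\norm{f}_{L^{2d+2k+2,p}} .
\]
For $d=1$ and every $f\in L^{2k+2,p}$,
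\[
 \E(f,S_X(\Phi_{1,k}))_p\le Ch^{2k}\norm{f}_{L^{2k+2,p}} .
\]
\end{theorem}

\subsection{Improved Estimates for the Wendland Functions}

So far we have estimated $\norm{\mu}_1$ and $[R]_\delta$ through $L^1$ norms of Fourier transforms. Using $L^2$ norms instead improves both bounds. We keep the notation of Section 3.2.

\begin{lemma}
We have $\norm{\mu}_1\le C\norm{w}_2$ and $[R]_\delta\le C\delta^{\tau-d/2}$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{eq:w} give
\[
 \norm{\mu}_1\le C\|\br{\cdot}^d\mu\|_2\le C\sum_{\abs{\alpha}\le d}\norm{D^\alpha\hat\mu}_2\le C\norm{w}_2 .
\]
Next let $m=\lfloor d/2\rfloor+1$, so that $m>d/2$ and $\tau-m>d/2$. By \eqref{eq:R}, $R$ has weak derivatives in $L^2$ up to order $m$. Sobolev's inequality on the unit ball, rescaled to radius $\delta$, shows that $R^\sharp(x):=\sup_{\abs{y}\le\delta}\abs{R(x+y)}$ satisfies
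\[
 R^\sharp(x)^2\le C\sum_{\abs{\alpha}\le m}\delta^{2\abs{\alpha}-d}\int_{\abs{y}\le\delta}\abs{D^\alpha R(x+y)}^2\,dy .
\]
Integrating in $x$ and using Plancherel's theorem and \eqref{eq:R}, we obtain
\[
 \|R^\sharp\|_2\le C\|\br{\delta\,\cdot}^m\hat R\|_2\le C\delta^\tau\|\br{\delta\,\cdot}^{m-\tau}\|_2=C\delta^{\tau-d/2}.
\]
Since $R^\sharp$ is supported in a fixed ball, $[R]_\delta=\|R^\sharp\|_1\le C\|R^\sharp\|_2$.
\end{proof}

If $s=\tau$, then $\norm{w}_2=C\delta^{-d/2}$. If $s>\tau+d/2$, then $\norm{w}_2\le C$. With the lemma, \eqref{eq:main} now gives the following.

\begin{theorem}
For all integers $d,k\ge1$ and every $f\in L^{d+2k+1,p}$,
\[
 \E(f,S_X(\Phi_{d,k}))_p\le Ch^{2k+1}\norm{f}_{L^{d+2k+1,p}} .
\]
If $s>3d/2+2k+1$ and $f\in L^{s,p}$, then
\[
 \E(f,S_X(\Phi_{d,k}))_p\le Ch^{2k+1+d/2}\norm{f}_{L^{s,p}} .
\]
\end{theorem}

The first estimate implies \cite[Conjecture 3.6]{W}, which asks for the exponent $2k$. We do not claim that either exponent is optimal.

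\end{document}
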